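# The anelastic limit with a vacuum boundary: from shallow water to the lake equations with a shore

Claude

*Autonomous unpublished manuscript*

**Abstract.** We justify the low Mach and low Froude number limit of the compressible Euler equations when the equilibrium density vanishes at a physical vacuum boundary. The result holds in every dimension $d\ge2$, for every adiabatic exponent $\gamma>1$, and for ill-prepared data of any size. It applies to weak solutions with non-increasing energy and to Navier–Stokes solutions with vanishing viscosity. In particular, it derives the lake equations with depth vanishing at the shore from the shallow water equations with a moving shoreline. We also prove that generic potentials have no three-wave acoustic resonances. For these potentials, convergence lasts as long as the anelastic flow is $C^1$.

## 1. Introduction

### 1.1 The problem

Let $d\ge2$, $\gamma>1$, $\kappa=\gamma-1$ and $\alpha=1/\kappa$. On an open set $\mathcal O\subset\mathbb R^d$, possibly the whole space, consider

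$$
\partial_t\rho+\operatorname{div}(\rho u)=0,\qquad
\partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)+\frac{\nabla p(\rho)}{\varepsilon^2}=\frac{\rho\nabla G}{\varepsilon^2},\qquad p(\rho)=\frac{\rho^\gamma}{\alpha+1}.
\tag{1.1}
$$

Throughout, $G\in C^\infty(\mathcal O)$, the set $\Omega=\{G>0\}$ is nonempty, connected and relatively compact in $\mathcal O$, and $\nabla G\ne0$ on $\{G=0\}$. We write $G_\pm=\max(\pm G,0)$.

The rest state $b=G_+^\alpha$ has a physical vacuum boundary at $\partial\Omega$. The formal limit of (1.1) is the anelastic system

$$
\partial_tU+U\cdot\nabla U+\nabla\pi=0,\qquad \operatorname{div}(bU)=0\qquad\text{in }\Omega.
\tag{1.2}
$$

For $d=\gamma=2$, (1.1) is the shallow water system in a basin with a sloping beach, and (1.2) is the degenerate lake system.

### 1.2 Previous results

When $\inf b>0$, the limit is well understood.

- For constant viscosity it was proved by Masmoudi [19] and by Feireisl, Málek, Novotný and Straškraba [11]. Ou and Wang [21] recently obtained a rate for strong solutions with ill-prepared data.
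- For density-dependent viscosity it was proved by Bresch, Gisclon and Lin [4], by Fanelli and Zatorska [9], and by Chaudhuri, Fanelli, Li and Zatorska [7].
- Without viscosity, Bresch and Métivier [6] treated smooth solutions locally in time. Feireisl and Tang [12] treated measure-valued solutions in a setting where acoustic waves disperse.

When $b$ vanishes at the boundary, the planar system (1.2) has a well-posedness theory due to Bresch and Métivier [5], Lacave, Nguyen and Pausader [15], and Al Taki and Lacave [1]. Liu and Titi [17] study a viscous version, which they obtain formally from the compressible equations.

Ou [20] proved a low Mach and Froude number limit with a vacuum boundary for one-dimensional viscous flow, where the limit is a steady state. Equation (1.2) has also been derived from trapped Coulomb and Riesz systems with well-prepared data [3, 23].

To our knowledge, the limit from (1.1) to (1.2) with a vacuum boundary has not been proved, even for well-prepared data. We prove it for ill-prepared data.

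### 1.3 Solutions

Set

$$
H(\rho)=\frac{\rho^\gamma}{\gamma},\qquad P(h)=\frac{h_+^{\alpha+1}}{\alpha+1},\qquad F(\rho,h)=H(\rho)-\rho h+P(h).
$$

Then $p=\kappa H$, and $F\ge0$ for $\rho\ge0$ and $h\in\mathbb R$ by Young's inequality.

Fix a compact neighbourhood $K\subset\mathcal O$ of $\overline\Omega$. For a bounded real pair $W=(\sigma,w)$ supported in $K$, the relative energy of $(\rho^\varepsilon,u^\varepsilon)$ is

$$
\mathcal E_\varepsilon[W]=\int_{\mathcal O}\frac12\rho^\varepsilon|u^\varepsilon-w|^2+\frac1{\varepsilon^2}F(\rho^\varepsilon,G+\varepsilon\sigma)\,dx .
$$

The energy is $E_\varepsilon=\mathcal E_\varepsilon[0]$. Values at $t=0$ refer to the initial data.

**Definition.** A family $(\rho^\varepsilon,u^\varepsilon)$, with $\rho^\varepsilon\geq0$ and finite initial energies, is *admissible* on $[0,T]$ if the following hold.

1. The energy loss $\mathcal D_\varepsilon(t)=E_\varepsilon(0)-E_\varepsilon(t)$ is nonnegative for a.e. $t$.
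2. The equations (1.1), with their initial data, hold in distributions on $[0,T)\times\mathcal O$, with an additional term $\operatorname{div}\Sigma_\varepsilon$ on the left of the momentum equation.
3. The $\Sigma_\varepsilon(t)$ are matrix-valued Radon measures, weakly measurable in $t$, with $|\Sigma_\varepsilon(t)|(K)\le C_0\mathcal D_\varepsilon(t)+\eta_\varepsilon(t)$. Here $C_0$ is fixed and $\eta_\varepsilon\to0$ in $L^1(0,T)$.

With $\Sigma_\varepsilon=0$, this covers all weak solutions of (1.1) with non-increasing energy. The term $C_0\mathcal D_\varepsilon$ allows the Reynolds stresses of dissipative solutions.

The term $\eta_\varepsilon$ allows Navier–Stokes solutions with bounded initial energies and viscosity $\nu_\varepsilon$ or $\nu_\varepsilon\rho$, where $\nu_\varepsilon\to0$ at any rate. Indeed, the energy inequality bounds the viscous stress by $C\sqrt{\nu_\varepsilon}$ in $L^1((0,T)\times K)$. For constant viscosity such solutions exist globally in a smooth bounded container, when $d=2,3$, $\gamma>d/2$ and $\nabla G$ is bounded [10].

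### 1.4 Acoustic profiles

For $W=(\sigma,w)$ put

$$
\mathsf Dw=w\cdot\nabla G+\kappa G\operatorname{div}w,\qquad AW=(\mathsf Dw,\nabla\sigma).
$$

Let $B$ be the symmetric bilinear map with

$$
B(W,W)=(w\cdot\nabla\sigma+\kappa\sigma\operatorname{div}w,\; w\cdot\nabla w).
$$

Where $\rho=(G+\varepsilon\sigma)^\alpha>0$ and $u=w$, system (1.1) reads $\partial_tW+\varepsilon^{-1}AW+B(W,W)=0$.

On $\Omega$ let $c=\alpha G^{\alpha-1}$. We use the complex Hilbert space $\mathcal H=L^2(c\,dx)\times L^2(b\,dx)^d$ and the *bilinear* pairing

$$
\langle W,W'\rangle=\int_\Omega c\,\sigma\sigma'+b\,w\cdot w',\qquad \|W\|^2=\langle W,\overline W\rangle .
$$

Section 2 realizes $L=-\mathsf D\nabla=-c^{-1}\operatorname{div}(b\nabla\,\cdot)$ as a self-adjoint operator with eigenvalues $0<\omega_1^2\le\omega_2^2\le\cdots$, in addition to the simple eigenvalue $0$. Put $\Lambda=\{\pm\omega_j:j\geq1\}$ and $\Lambda_0=\Lambda\cup\{0\}$. Let $\mathbb P$ be the orthogonal projection in $L^2(b)^d$ onto the complement of the gradients. Then $\mathcal H$ is the orthogonal sum of

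$$
\mathcal H_0=\{(s,U):s\in\mathbb C,\ \mathbb PU=U\},\qquad
\mathcal H_\lambda=\{(\sigma,i\nabla\sigma/\lambda):L\sigma=\lambda^2\sigma\}\quad(\lambda\in\Lambda),
$$

and $A=-i\lambda$ on $\mathcal H_\lambda$. Let $\Pi_\lambda$ be the corresponding projections, with $\Pi_\nu=0$ for $\nu\notin\Lambda_0$.

Let $W^{\rm in}=(\sigma^{\rm in},u^{\rm in})$ be smooth, real and supported in $K$. Let $U$ solve (1.2) with $U(0)=\mathbb Pu^{\rm in}$. Put $V_0=(s,U)$, where $s=\int c\sigma^{\rm in}/\int c$. The acoustic amplitudes $V_\lambda(t)\in\mathcal H_\lambda$, $\lambda\in\Lambda$, are to solve

$$
\partial_tV_\lambda+\Pi_\lambda\sum_{\substack{\lambda_1,\lambda_2\in\Lambda_0\\ \lambda_1+\lambda_2=\lambda}}B(V_{\lambda_1},V_{\lambda_2})=0,\qquad V_\lambda(0)=\Pi_\lambda W^{\rm in}.
\tag{1.3}
$$

A solution is *regular* if $V_{-\lambda}=\overline{V_\lambda}$ and $\sup_t\|V_\lambda\|=O(|\lambda|^{-n})$ for every $n$. We call $G$ *non-resonant* if $\omega_j+\omega_k\ne\omega_l$ for all $j,k,l\ge1$.

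Functions on $\overline\Omega$ are extended to functions supported in $K$ by a fixed real linear extension operator, bounded on $C^0$, $C^1$ and $C^2$.

### 1.5 Results

**Theorem 1.** Let $W^{\rm in}$ be as above.

**(a)** For some $T>0$, (1.2) has a solution $U\in C^\infty([0,T]\times\overline\Omega)$ with $U(0)=\mathbb Pu^{\rm in}$.

**(b)** There is $T_{\rm ac}\in(0,\infty]$ with the following property. If $T<T_{\rm ac}$ and $U\in C^1([0,T]\times\overline\Omega)$ solves (1.2) with $U(0)=\mathbb Pu^{\rm in}$, then (1.3) has a unique regular solution on $[0,T]$. One can take $T_{\rm ac}=\infty$ if $G$ is non-resonant, or if the data are well prepared, that is, $W^{\rm in}|_\Omega\in\mathcal H_0$.

**(c)** For $T$ and $U$ as in (b), set

$$
W^\varepsilon=(\sigma^\varepsilon,w^\varepsilon)=\sum_{\lambda\in\Lambda_0}e^{i\lambda t/\varepsilon}V_\lambda(t).
$$

Every admissible family with $\mathcal E_\varepsilon[W^{\rm in}](0)\to0$ satisfies

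$$
\operatorname*{ess\,sup}_{0<t<T}\big(\mathcal E_\varepsilon[W^\varepsilon]+\mathcal D_\varepsilon\big)\longrightarrow0 .
\tag{1.4}
$$

In particular,

$$
\|\rho^\varepsilon-(G+\varepsilon\sigma^\varepsilon)_+^\alpha\|_{L^\infty_tL^1(K)}=o(\varepsilon),\qquad
\|\sqrt{\rho^\varepsilon}u^\varepsilon-\sqrt b\,w^\varepsilon\|_{L^\infty_tL^2(\mathcal O)}\to0,
$$

and $(\rho^\varepsilon,\rho^\varepsilon u^\varepsilon)\to(b,bU)$ in distributions on $(0,T)\times\mathcal O$.

The hypothesis in (c) holds, for example, for the data $\rho^\varepsilon(0)=(G+\varepsilon\sigma^{\rm in})_+^\alpha$ and $u^\varepsilon(0)=u^{\rm in}$. No compatibility condition at $\partial\Omega$ is required.

**Theorem 2.** The set of $g\in C^\infty(\mathcal O;\mathbb R)$ for which $e^gG$ is non-resonant is a dense $G_\delta$.

**Corollary 3.** Let $d=2$, let $\Omega$ be simply connected, and let $G$ be non-resonant. Suppose that $(\operatorname{curl}u^{\rm in})|_\Omega$ has compact support in $\Omega$. Then Theorem 1(c) holds for every $T<\infty$.

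*Proof.* Al Taki and Lacave [1, Theorem 2.2] prove that, for such $\Omega$ and $b$ and any $\zeta\in C_c^1(\Omega)$, (1.2) has a solution $U\in C^1([0,\infty)\times\overline\Omega)$ with $\operatorname{curl}U(0)=b\zeta$. Take $\zeta=b^{-1}\operatorname{curl}u^{\rm in}$. Then $U(0)-\mathbb Pu^{\rm in}$ is a gradient in the range of $\mathbb P$, so it vanishes. Now apply Theorem 1. ∎

For resonant $G$ and ill-prepared data we make no claim beyond $T_{\rm ac}$. Resonances do occur. For $G=(1-|x|^2)/2$, the function $\operatorname{Re}(x_1+ix_2)^n$ has frequency $\sqrt n$, and $\sqrt1+\sqrt1=\sqrt4$.

### 1.6 Method

Our starting point is the cancellation used by Fanelli and Zatorska [9, §5], which goes back to Lions and Masmoudi [16] and Masmoudi [19]. When tested against an anelastic field, the momentum flux of the acoustic waves cancels the quadratic part of the pressure. Here it takes the form of the identity (3.2), which survives at a vacuum. It decouples $U$ from the waves, and it is also used to prove Theorem 2. A cubic counterpart, Lemma 3.2, removes the loss of derivatives in (1.3).

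We replace the viscous compactness of [9] by the relative energy method [8], combined with filtering as in [18, 24]. Relative energy with vacuum is also studied in [13]. Writing it in terms of an enthalpy that may be negative lets us compare states with different supports. Extending the limit velocity outside $\Omega$, and controlling the error there by the confining potential, follows [3, 23]. Eigenvalue perturbation has been used to prove other kinds of generic non-resonance, for example in [22].

## 2. The acoustic operator

Write $|f|_b$ and $|f|_c$ for the norms of $L^2(\Omega,b\,dx)$ and $L^2(\Omega,c\,dx)$. We have $\nabla b=c\nabla G$, $b=\kappa Gc$, and $b=0$ on $\partial\Omega$. Hence, for $f,w\in C^1(\overline\Omega)$,

$$
c\,\mathsf Dw=\operatorname{div}(bw),\qquad \int c f\,\mathsf Dw=-\int b\,w\cdot\nabla f .
\tag{2.1}
$$

In particular, $A$ is skew on smooth pairs.

For $\beta>0$, integrate $\operatorname{div}(G^\beta|f|^2\nabla G)$ over $\Omega$. Since $|\nabla G|^2+G$ has a positive lower bound, we get the Hardy inequality

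$$
\int_\Omega G^{\beta-1}|f|^2\le C_\beta\int_\Omega G^\beta\big(|f|^2+|f||\nabla f|\big).
\tag{2.2}
$$

Let $X$ be the completion of $C^\infty(\overline\Omega)$ for $\|f\|_X^2=|f|_b^2+|\nabla f|_b^2$. By (2.2), $|f|_c^2\le C|f|_b\|f\|_X$. The region $\{G<\delta\}$ therefore contributes $O(\delta\|f\|_X^2)$ to $|f|_b^2$. By Rellich's theorem, $X$ embeds compactly in $L^2(b)$, and hence in $L^2(c)$.

Let $L$ be the self-adjoint operator in $L^2(c)$ defined by the form $\int b|\nabla f|^2$ on $X$. It has compact resolvent, and its kernel consists of the constants. The next lemma is of a classical type, compare [2]. We prove it for all $\alpha>0$.

**Lemma 2.1.** $D^\infty:=\bigcap_mD(L^m)=C^\infty(\overline\Omega)$.

*Proof.* By (2.1), smooth functions belong to $D(L)$, and $L$ acts on them as $-\mathsf D\nabla$. Thus $C^\infty(\overline\Omega)\subset D^\infty$. For the converse, interior regularity is standard.

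Near the boundary, the flow of $\mathbf n=\nabla G/|\nabla G|^2$ gives coordinates $(y,z)\in[0,y_0]\times\partial\Omega$. In them $y=G$, the field $\partial_y$ is orthogonal to the level sets of $G$, and $dx=J\,dy\,dz$ with $J$ smooth and positive.

*Step 1: tangential derivatives.* Let $Z=\chi(y)Z'$, where $Z'$ is a smooth vector field on $\partial\Omega$ and $\chi$ is a cutoff equal to $1$ near $0$. Put $\Theta_{ij}=Z_i\mathbf n_j-\mathbf n_iZ_j$. Since $Z\cdot\nabla G=0$, we have $\partial_j(b\Theta_{ij})=cZ_i+b\,\partial_j\Theta_{ij}$. By antisymmetry,

$$
\int c\,(Zf)\phi=-\int b\big(\Theta_{ij}\partial_if\,\partial_j\phi+(\partial_j\Theta_{ij})\,\partial_if\,\phi\big).
$$

So $Z$ extends to a bounded map $X\to X^*$, with $L^2(c)$ as pivot space.

Let $\Phi_t$ be the flow of $Z$. It preserves $G$, and $f_t=f\circ\Phi_t$ is continuous in $t$ with values in $X$ for each $f\in X$. By density, $\partial_tf_t=Zf_t$ in $X^*$. Hence if $f_t$ is $C^k$ in $X$, it is $C^{k+1}$ in $X^*$.

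If $(1+L)v=f$, a change of variables gives

$$
\int b\,M_t\nabla v_t\cdot\nabla\phi+\int c\,J_tv_t\phi=\int c\,J_tf_t\phi\qquad(\phi\in X).
$$

Here the positive definite matrix $M_t$ and the positive function $J_t$ are smooth in $(t,x)$. The left side is a smooth family of isomorphisms $X\to X^*$. Therefore $v_t$ is $C^{k+1}$ in $X$ whenever $f_t$ is $C^k$ in $X$.

By induction, $Z^kv\in X$ for all $v\in D^\infty$ and all $k$. Take cut-off coordinate fields for $Z'$, and use Plancherel's theorem for the mixed derivatives. On a smaller collar this gives, for all $k$,

$$
v\in L^2\big(y^{\alpha-1}dy;H^k(\partial\Omega)\big),\qquad \partial_yv\in L^2\big(y^\alpha dy;H^k(\partial\Omega)\big).
$$

*Step 2: normal derivatives.* In the collar,

$$
\partial_y(y^\alpha a\,\partial_yv)=y^{\alpha-1}f,\qquad a=J|\nabla G|^2,\qquad f=-\alpha J\,Lv-y\,\mathcal Pv,
$$

where $\mathcal P$ is a tangential second-order operator with smooth coefficients. By Step 1, $y^{\alpha-1}f\in L^1(dy;H^k)$. So $y^\alpha a\partial_yv$ has a limit at $y=0$. This limit is zero, because test functions in $X$ need not vanish on the boundary. Thus

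$$
a\,\partial_yv(y)=\int_0^1t^{\alpha-1}f(ty)\,dt .
\tag{2.3}
$$

All bounds below hold in every $H^k(\partial\Omega)$ and for every $v\in D^\infty$. Note that $D^\infty$ is stable under $L$.

Cauchy–Schwarz in (2.3) gives $\partial_yv=O(y^{-\alpha/2})$, so $v=O(y^{-\alpha/2})$. Suppose all $v\in D^\infty$ are $O(y^{-\beta})$, where $0\le\beta<\alpha$. Then so are $f$ and, by (2.3), $\partial_yv$. Integration gives $v=O(y^{-(\beta-1/2)_+})$.

After finitely many steps, $v$ and $\partial_yv$ are bounded, so $v$ is continuous up to $y=0$. Finally, if all $v\in D^\infty$ are $C^m$ in $y$ up to $0$, then (2.3) shows that they are $C^{m+1}$. ∎

We record three consequences.

*Polynomial bounds.* By the closed graph theorem, for each $k$ there is $m$ with $\|v\|_{C^k}\le C|(1+L)^mv|_c$. For an orthonormal eigenbasis $(\psi_j)$ and $N\geq1$, the case $k=0$ gives $\sum_{\omega_j\le N}|\psi_j(x)|^2\le CN^{4m}$. Integrating against $c$ bounds the number of eigenvalues polynomially. Hence, for suitable exponents,

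$$
\|W\|_{C^k(\overline\Omega)}\le C_k|\lambda|^{m_k}\|W\|\quad(W\in\mathcal H_\lambda,\ \lambda\in\Lambda),\qquad \sum_{\lambda\in\Lambda}|\lambda|^{-m_*}<\infty .
\tag{2.4}
$$

*The projection.* By the spectral gap, $\nabla X$ is closed in $L^2(b)^d$. We define $\mathbb P$ as the projection onto its orthogonal complement. For $w\in C^1(\overline\Omega)$, (2.1) shows that $\mathbb Pw=w$ if and only if $\mathsf Dw=0$. For smooth $w$ we have $\mathbb Pw=w+\nabla L^{-1}\mathsf Dw$. So $\mathbb P$ acts continuously on $C^\infty(\overline\Omega)$, and smooth elements are dense in $\mathcal H_0$.

*The decomposition.* Eigenfunctions span dense subspaces of $L^2(c)$ and of $X$. This gives the orthogonal decomposition of §1.4. For smooth $W$ we have $\Pi_\lambda A^nW=(-i\lambda)^n\Pi_\lambda W$, so $\|\Pi_\lambda W\|$ decays faster than any power of $|\lambda|^{-1}$.

## 3. Two cancellations

**Lemma 3.1.** Let $V_0=(s,U)\in\mathcal H_0$ be real, with $U\in C^1(\overline\Omega)$. Let $W=(\sigma,w)\in\mathcal H_\lambda$, where $\lambda\neq0$. Then

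$$
\Pi_0B(V_0,V_0)=(0,\mathbb P(U\cdot\nabla U)),\qquad \Pi_0B(W,\overline W)=0,\qquad \operatorname{Re}\langle B(V_0,W),\overline W\rangle=0 .
$$

*Proof.* From $U\cdot\nabla G=-\kappa G\operatorname{div}U$ we get $\operatorname{div}(cU)=\kappa c\operatorname{div}U$. The flux of $cU$ through $\{G=\delta\}$ is $O(\delta^\alpha)$. Hence

$$
\int c\,(U\cdot\nabla f+\kappa f\operatorname{div}U)=0\qquad(f\in C^1(\overline\Omega)).
\tag{3.1}
$$

Taking $f=s$ proves the first claim.

Put $j=\operatorname{Re}(\bar\sigma w)$. Since $\operatorname{Re}(w\cdot\nabla\bar\sigma)=0$ and $\mathsf Dw=-i\lambda\sigma$, we have $\mathsf Dj=0$. Applying (3.1) to $j$ gives $\int c\operatorname{div}j=0$. As $w$ is a gradient,

$$
B(W,\overline W)=\big(\kappa\operatorname{div}j,\ \tfrac12\nabla|w|^2\big).
$$

This proves the second claim.

The relations $\operatorname{div}(bw)=-i\lambda c\sigma$ and $\bar w=-i\nabla\bar\sigma/\lambda$ give

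$$
\operatorname{div}\big(b\operatorname{Re}(w\otimes\bar w)\big)=\tfrac12b\nabla|w|^2-\tfrac12c\nabla|\sigma|^2 .
\tag{3.2}
$$

Now

$$
\begin{aligned}
2\operatorname{Re}\langle B(V_0,W),\overline W\rangle={}&\int c\Big(\kappa s\operatorname{div}j+\tfrac12U\cdot\nabla|\sigma|^2+\kappa|\sigma|^2\operatorname{div}U\Big)\\
&+\int b\Big(\tfrac12U\cdot\nabla|w|^2+\operatorname{Re}(w\otimes\bar w):\nabla U\Big).
\end{aligned}
$$

By (3.2), the second integral equals $\frac12\int c\,U\cdot\nabla|\sigma|^2$. The total vanishes by (3.1) with $f=|\sigma|^2$. ∎

For $W=(\sigma,w)\in\mathcal H_\lambda$ with $\lambda\neq0$, introduce the displacement $\xi=w/(i\lambda)$, the symmetric matrix $S=\nabla\xi$, and $\theta=\operatorname{tr}S$. Then $\sigma=-\mathsf D\xi$ and

$$
\lambda^2\xi=\nabla\sigma=-\nabla^2G\,\xi-S\nabla G-\kappa\nabla(G\theta).
\tag{3.3}
$$

For three such modes define the fully symmetric expression

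$$
\begin{aligned}
\mathcal T(W_1,W_2,W_3)={}&\int_\Omega b\,\nabla^3G[\xi_1,\xi_2,\xi_3]+\int_\Omega\frac{G^{\alpha+1}}{\alpha+1}\Big\{2\operatorname{tr}(S_1S_2S_3)+\kappa^2\theta_1\theta_2\theta_3\\
&\qquad+\kappa\big(\theta_1\,S_2:S_3+\theta_2\,S_1:S_3+\theta_3\,S_1:S_2\big)\Big\}.
\end{aligned}
$$

Up to normalization, this is the cubic part of the Lagrangian potential energy, familiar from the theory of stellar oscillations [14].

**Lemma 3.2.** Let $W_j\in\mathcal H_{\lambda_j}$, where $\lambda_j\in\Lambda$ and $\lambda_1+\lambda_2+\lambda_3=0$. Then

$$
2\langle B(W_1,W_2),W_3\rangle=-i\lambda_3\,\mathcal T(W_1,W_2,W_3),
\tag{3.4}
$$

$$
|\mathcal T(W_1,W_2,W_3)|\le C|\lambda_1|^{m_1}\|W_1\|\,\|W_2\|\,\|W_3\| .
\tag{3.5}
$$

*Proof.* Put $q=S_1:S_2+\kappa\theta_1\theta_2$ and

$$
\ell=\xi_2\cdot\nabla\sigma_1+\xi_1\cdot\nabla\sigma_2+\nabla^2G[\xi_1,\xi_2]-\kappa Gq .
$$

Use (3.3) for $\xi_1\cdot\nabla\sigma_2$, together with $\operatorname{div}(S_2\xi_1)=\xi_1\cdot\nabla\theta_2+S_1:S_2$. This gives

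$$
\ell+\mathsf D(S_2\xi_1)=\xi_2\cdot\nabla\sigma_1+\kappa\sigma_1\theta_2 .
$$

The same holds with the indices exchanged. Since $w_j=i\lambda_j\xi_j$,

$$
2B(W_1,W_2)=\Big(-i\lambda_3\ell+i\,\mathsf D(\lambda_2S_2\xi_1+\lambda_1S_1\xi_2),\ \ -\lambda_1\lambda_2(S_2\xi_1+S_1\xi_2)\Big).
$$

By (2.1), $\int c\sigma_3\ell=\int b\,\xi_3\cdot\nabla\ell$, and $\int c\sigma_3\mathsf DY=-\lambda_3^2\int b\,\xi_3\cdot Y$ for smooth $Y$. The resonance relation then yields

$$
2\langle B(W_1,W_2),W_3\rangle=-i\lambda_3\int b\,\xi_3\cdot\Gamma,\qquad \Gamma=\nabla\ell-\lambda_2^2S_2\xi_1-\lambda_1^2S_1\xi_2 .
$$

Using $\nabla^2\sigma_j=\lambda_j^2S_j$, and then (3.3), we find

$$
\begin{aligned}
\Gamma&=S_2\nabla\sigma_1+S_1\nabla\sigma_2+\nabla\big(\nabla^2G[\xi_1,\xi_2]\big)-\kappa\nabla(Gq)\\
&=\nabla^3G[\xi_1,\xi_2,\cdot]-Q\nabla G-\kappa G\,(S_2\nabla\theta_1+S_1\nabla\theta_2+\nabla q),
\end{aligned}
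$$

where $Q=S_1S_2+S_2S_1+\kappa(\theta_1S_2+\theta_2S_1+qI)$. Since the $S_j$ are Hessians,

$$
\operatorname{div}Q=(1+\kappa)(S_2\nabla\theta_1+S_1\nabla\theta_2+\nabla q).
$$

Also $\kappa/(1+\kappa)=1/(\alpha+1)$. Therefore

$$
b\,\Gamma=b\,\nabla^3G[\xi_1,\xi_2,\cdot]-\frac1{\alpha+1}\operatorname{div}(G^{\alpha+1}Q).
$$

Integration by parts proves (3.4).

In the same way, (3.3) can be written as

$$
b\nabla\sigma=-b\,\nabla^2G\,\xi-\frac1{\alpha+1}\operatorname{div}\big(G^{\alpha+1}(S+\kappa\theta I)\big).
$$

Testing with $\bar\xi$ and using $|\lambda|\ge\omega_1$ gives

$$
\int\frac{G^{\alpha+1}}{\alpha+1}\big(|S|^2+\kappa|\theta|^2\big)=|\sigma|_c^2+\int b\,\nabla^2G[\xi,\bar\xi]\le C\|W\|^2 .
$$

Hence $|\mathcal T|\le C\|\xi_1\|_{C^1}\|W_2\|\|W_3\|$, and (2.4) gives (3.5). ∎

## 4. The profile system: proof of Theorem 1(b)

Restrict (1.3) to $|\lambda|\le N$. This is a finite system of ordinary differential equations, and it preserves the relation $V_{-\lambda}=\overline{V_\lambda}$. For integers $n\ge0$ put $e_n=\sum_{\lambda\in\Lambda}\lambda^{2n}\|V_\lambda\|^2$.

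By Lemma 3.1, the terms containing $V_0$ do not contribute to $\dot e_n$. By (3.4) and the symmetry of $\mathcal T$,

$$
\dot e_n=\operatorname{Re}\frac i3\sum_{\substack{\lambda_j\in\Lambda\\ \lambda_1+\lambda_2+\lambda_3=0}}\big(\lambda_1^{2n+1}+\lambda_2^{2n+1}+\lambda_3^{2n+1}\big)\,\mathcal T(V_{\lambda_1},V_{\lambda_2},V_{\lambda_3}).
\tag{4.1}
$$

By symmetry it suffices to estimate the terms with $|\lambda_1|\le|\lambda_2|\le|\lambda_3|$. For these, $|\lambda_3|=|\lambda_1|+|\lambda_2|\le2|\lambda_2|$. The bracket in (4.1) is then bounded in absolute value by $C_n|\lambda_1||\lambda_2|^n|\lambda_3|^n$.

Apply (3.5), and then Cauchy–Schwarz in $\lambda_2$ for fixed $\lambda_1$. With (2.4), this gives

$$
|\dot e_n|\le C_n\Big(\sum_{\lambda\in\Lambda}|\lambda|^{m_1+1}\|V_\lambda\|\Big)e_n\le C_n'\,e_{n_0}^{1/2}e_n
$$

for a fixed $n_0$. The constants do not depend on $N$ or $U$.

Set $T_{\rm ac}=2/\big(C'_{n_0}e_{n_0}(0)^{1/2}\big)$, computed from the untruncated data. It is infinite for well-prepared data. For $T<T_{\rm ac}$, first $e_{n_0}$ and then every $e_n$ is bounded on $[0,T]$, uniformly in $N$. If $G$ is non-resonant, the sum in (4.1) is empty. Then every $e_n$ is constant, and we take $T_{\rm ac}=\infty$.

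By (2.4), the sums in (1.3) have uniformly small tails, and each $\partial_tV_\lambda$ is bounded uniformly in $N$. The Arzelà–Ascoli theorem and a diagonal argument give a regular solution.

For uniqueness, let $Y$ and $\widetilde V$ be the difference and the sum of two regular solutions. Symmetrizing in the last two indices gives

$$
\frac d{dt}\sum_{\lambda\in\Lambda}\|Y_\lambda\|^2=-\operatorname{Re}\frac i2\sum_{\substack{\lambda_j\in\Lambda\\ \lambda_1+\lambda_2+\lambda_3=0}}\lambda_1\mathcal T(\widetilde V_{\lambda_1},Y_{\lambda_2},Y_{\lambda_3})\le C\sum_{\lambda\in\Lambda}\|Y_\lambda\|^2 .
$$

Hence $Y=0$. ∎

A $C^1$ solution of (1.2) satisfies $\partial_tU+\mathbb P(U\cdot\nabla U)=0$. By the first two identities of Lemma 3.1, equation (1.3) therefore holds for $\lambda=0$ as well.

## 5. Relative energy across the vacuum boundary

We drop the index $\varepsilon$ from $\rho,u,\mathcal E,\mathcal D,\Sigma$. Given $\sigma$, write

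$$
h=G+\varepsilon\sigma,\qquad r=h_+^\alpha=P'(h),\qquad \mathcal F[\sigma]=\varepsilon^{-2}\int_{\mathcal O}F(\rho,h).
$$

On $K$, $|G|$ is comparable to the distance to $\partial\Omega$.

**Lemma 5.1.** Let $\sigma$ and $f$ be real, measurable, supported in $K$ and bounded by $M$. Then, with $C$ depending only on $\alpha$,

$$
\varepsilon^{-1}\int|\rho-r||f|\le\mathcal F[\sigma]+C|f|_c^2+C_M\varepsilon^\alpha,
\tag{5.1}
$$

$$
\mathcal F[\sigma+f]\le2\mathcal F[\sigma]+C|f|_c^2+C_M\varepsilon^\alpha,
\tag{5.2}
$$

$$
\varepsilon^{-2}\int(\rho+r)G_-\le2\mathcal F[\sigma]+C_M\varepsilon^\alpha .
\tag{5.3}
$$

*Proof.* We have

$$
0\le F(\rho,h+\varepsilon f)=F(\rho,h)-\varepsilon(\rho-r)f+\varepsilon^2I_f,\qquad I_f=\frac{P(h+\varepsilon f)-P(h)-\varepsilon rf}{\varepsilon^2}.
\tag{5.4}
$$

The strip $\mathcal S=K\cap\{|G|\le4M\varepsilon\}$ has measure at most $C_M\varepsilon$, and on it $I_f\le C_M\varepsilon^{\alpha-1}$. Where $G>4M\varepsilon$, Taylor's formula gives $I_f\le Ccf^2$. Elsewhere $I_f=0$. Thus

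$$
\int I_f\le C|f|_c^2+C_M\varepsilon^\alpha .
$$

Applying (5.4) to $|f|\operatorname{sign}(\rho-r)$ gives (5.1). Inserting (5.1) into (5.4) gives (5.2).

On $\{G\le0\}$ we have $F(\rho,h)\ge H(\rho)+\rho(G_--M\varepsilon\mathbf 1_K)$. Outside $\mathcal S$ this is at least $\rho G_-/2$. Inside $\mathcal S$ it is at least $\rho G_--P(M\varepsilon)$, by Young's inequality. Finally, $rG_-$ is supported in $\mathcal S$ and bounded by $C_M\varepsilon^{\alpha+1}$. This proves (5.3). ∎

From now on the family is as in Theorem 1(c). By (5.2), $\mathcal F[0]$ is bounded at $t=0$. By (5.1) with $\sigma=0$ and $f=\mathbf 1_K$, so is $\int_K\rho$. Hence $E_\varepsilon(0)\le C$. The energy inequality and (5.1) then give

$$
\|\rho(t)-b\|_{L^1(K)}\le C\varepsilon
\tag{5.5}
$$

at $t=0$ and for a.e. $t$. Combining (5.2) and (5.5), for real pairs $W,W'$ supported in $K$ and bounded by $M$,

$$
\mathcal E[W']\le2\mathcal E[W]+C\|W-W'\|^2+C_M(\varepsilon+\varepsilon^\alpha).
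\tag{5.6}
$$

The norm here involves only values in $\Omega$. In particular, (1.4) does not depend on the extension operator.

**Lemma 5.2.** Let $W=(\sigma,w)\in C^1([0,T]\times\mathcal O)$ be real and supported in $K$. It may depend on $\varepsilon$. Suppose that

$$
\partial_tW+\varepsilon^{-1}AW+B(W,W)=R+\varepsilon^{-1}R',
$$

and that, for all small $\varepsilon$,

$$
|W|+|R|\le M,\qquad |\nabla w|\le C_1,\qquad |R'|\le C_1G_- .
$$

Then

$$
\limsup_{\varepsilon\to0}\operatorname*{ess\,sup}_{0<t<T}\big(\mathcal E[W]+\mathcal D\big)\le C\limsup_{\varepsilon\to0}\Big(\mathcal E[W](0)+\sup_t\|R\|^2\Big).
$$

The constant $C$ depends on $C_0$, $C_1$, $T$, $G$, $K$ and $\gamma$, but **not on $M$**.

*Proof.* Write $R+\varepsilon^{-1}R'=(\mathcal R_\sigma,\mathcal R_w)$. Then

$$
\varepsilon\mathcal R_\sigma=\partial_th+w\cdot\nabla h+\kappa h\operatorname{div}w,\qquad \mathcal R_w=\partial_tw+w\cdot\nabla w+\varepsilon^{-1}\nabla\sigma .
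$$

By definition,

$$
\mathcal E[W]-E_\varepsilon=\int-\rho u\cdot w+\rho\Big(\frac{|w|^2}2-\frac\sigma\varepsilon\Big)+\frac{P(h)-P(G)}{\varepsilon^2}.
$$

All fluxes are locally integrable or are measures, so $C^1$ test functions are allowed. Test the momentum equation with $w$, and the continuity equation with $|w|^2/2-\sigma/\varepsilon$. In time-integrated form starting from $t=0$, this gives

$$
\begin{aligned}
\frac d{dt}\big(\mathcal E[W]+\mathcal D\big)={}&-\int\rho(u-w)\otimes(u-w):\nabla w-\int\rho(u-w)\cdot\mathcal R_w-\int\nabla w:d\Sigma\\
&-\varepsilon^{-2}\int\big[\rho w\cdot\nabla h+p(\rho)\operatorname{div}w+(\rho-r)\partial_th\big].
\end{aligned}
$$

We have $\int\big(rw\cdot\nabla h+P(h)\operatorname{div}w\big)=0$. Since $\kappa hr=(1+\kappa)P(h)$ for either sign of $h$, we also have

$$
p(\rho)-P(h)-\kappa h(\rho-r)=\kappa F(\rho,h).
$$

The second line of the derivative therefore equals

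$$
-\varepsilon^{-1}\int(\rho-r)\mathcal R_\sigma-\kappa\varepsilon^{-2}\int F(\rho,h)\operatorname{div}w .
$$

The terms containing $\nabla w$ or $\operatorname{div}w$ are bounded by $C(\mathcal E[W]+\mathcal D+|\eta_\varepsilon|)$.

By Young's inequality, (5.1) and (5.5), the terms containing $R$ are bounded by

$$
C\mathcal E[W]+C\|R\|^2+C_M(\varepsilon+\varepsilon^\alpha).
$$

Since $G_-$ is bounded on $K$, (5.3) bounds the terms containing $R'$ by

$$
C_1\int_K\Big(\frac{\rho|u-w|G_-}{\varepsilon}+\frac{(\rho+r)G_-}{\varepsilon^2}\Big)\le C\mathcal E[W]+C_M\varepsilon^\alpha .
$$

Gronwall's lemma concludes the proof. ∎

## 6. Convergence: proof of Theorem 1(c)

*Step 1: errors outside $\Omega$.* For $\lambda\in\Lambda$, the function $(A+i\lambda)V_\lambda$, computed from the extension of $V_\lambda$, vanishes on $\Omega$. Its Lipschitz norm is summable in $\lambda$, uniformly in $t$, by regularity and (2.4).

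For $\lambda=0$, $AV_0$ also vanishes on $\Omega$. Outside $\Omega$ it is made of $\kappa G\operatorname{div}U$, of $U\cdot\nabla G$, and of the gradient of the extension of $s$. The last two are Lipschitz and vanish on $\partial\Omega$. So there is $C_1$ such that, on $[0,T]\times\mathcal O$,

$$
\sum_{\lambda\in\Lambda_0}|(A+i\lambda)V_\lambda|\le C_1G_-,\qquad 1+\sum_{\lambda\in\Lambda_0}|\nabla V_\lambda|\le C_1 .
\tag{6.1}
$$

*Step 2: truncation.* Fix $\delta>0$, and choose $N$ with $\sum_{|\lambda|>N/2}\sup_t\|V_\lambda\|_{C^1}\le\delta$. Let $V^N_\lambda=V_\lambda$ if $\lambda\in\Lambda_0$ and $|\lambda|\le N$, and let $V^N_\lambda=0$ for all other real $\lambda$. The real function $W_N=\sum e^{i\lambda t/\varepsilon}V_\lambda^N$ satisfies

$$
\partial_tW_N+\varepsilon^{-1}AW_N+B(W_N,W_N)=\sum_\nu e^{i\nu t/\varepsilon}f_\nu+\varepsilon^{-1}R',
$$

where the sum is finite and

$$
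f_\nu=\partial_tV^N_\nu+\sum_{\lambda_1+\lambda_2=\nu}B(V^N_{\lambda_1},V^N_{\lambda_2}),\qquad R'=\sum_\lambda e^{i\lambda t/\varepsilon}(A+i\lambda)V^N_\lambda .
$$

By (6.1), $|R'|\le C_1G_-$. By (1.3), including the case $\lambda=0$, the projection $\Pi_\nu f_\nu$ involves only pairs with $\max(|\lambda_1|,|\lambda_2|)>N/2$. Therefore

$$
\sum_\nu\sup_t\|\Pi_\nu f_\nu\|\le C\delta .
$$

*Step 3: correctors.* The function $(1-\Pi_\nu)f_\nu$ belongs to $C([0,T];\mathcal H)$. It can be approximated uniformly by finite sums $\sum_ja_j(t)Y_j$, with $a_j$ smooth, $Y_j\in\mathcal H_{\lambda_j}\cap C^\infty(\overline\Omega)$ and $\lambda_j\ne\nu$. Put

$$
Z_\nu=-\sum_j\frac{a_jY_j}{i(\nu-\lambda_j)} .
$$

If the finitely many approximations are accurate enough, then

$$
\sum_\nu\sup_t\|f_\nu+(A+i\nu)Z_\nu\|\le C\delta .
$$

Extend the $Z_\nu$ and set $\widetilde W=W_N+\varepsilon\operatorname{Re}\sum_\nu e^{i\nu t/\varepsilon}Z_\nu$. This function satisfies the equation of Lemma 5.2, with the same $R'$ and with

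$$
R=\operatorname{Re}\sum_\nu e^{i\nu t/\varepsilon}\big(f_\nu+(A+i\nu)Z_\nu\big)+O_\delta(\varepsilon)
$$

uniformly on $[0,T]\times\mathcal O$.

*Step 4: conclusion.* For small $\varepsilon$, the hypotheses of Lemma 5.2 hold with the constant $C_1$ of (6.1) and some $M=M(\delta)$. Moreover,

$$
\sup_t\big(\|R\|+\|\widetilde W-W^\varepsilon\|\big)\le C\delta+O_\delta(\varepsilon),\qquad W^\varepsilon(0)=W^{\rm in}\ \text{ on }\Omega .
$$

Apply (5.6) at $t=0$, then Lemma 5.2, then (5.6) again. This gives

$$
\limsup_{\varepsilon\to0}\operatorname*{ess\,sup}_{0<t<T}\big(\mathcal E[W^\varepsilon]+\mathcal D\big)\le C\delta^2,
$$

with $C$ independent of $\delta$. This proves (1.4).

The density estimate follows from (5.1) with $f=\tau\mathbf 1_K$: divide by $\tau$, let $\varepsilon\to0$, and then let $\tau\to0$. The velocity estimate follows from (1.4), (5.5) and $|\sqrt\rho-\sqrt b|^2\le|\rho-b|$.

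By (5.3) and (5.5), $\rho\to b$ in $L^\infty_tL^1_{\rm loc}(\mathcal O)$. Hence $\rho u-bw^\varepsilon\to0$ in the same space. Finally, $bw^\varepsilon\to bU$ in distributions by the Riemann–Lebesgue lemma. ∎

## 7. Smooth anelastic flows: proof of Theorem 1(a)

Let $\|f\|_k^2=\sum_{|\beta|\le k}|\partial^\beta f|_b^2$ and $\operatorname{curl}w=(\partial_iw_j-\partial_jw_i)_{i,j}$. Iterating (2.2) and using Sobolev's inequality gives an integer $k_0$ with $\|f\|_{L^\infty}\le C\|f\|_{k_0}$.

**Lemma 7.1.** If $U\in C^\infty(\overline\Omega)$ and $\mathsf DU=0$, then

$$
\|U\|_{k+1}\le C_k\,\mathcal N_k(U),\qquad \mathcal N_k(U):=\|U\|_0+\|\operatorname{curl}U\|_k .
$$

*Proof.* By induction it suffices to bound $\|U\|_{k+1}$ by a multiple of $\|\operatorname{curl}U\|_k+\|U\|_k$. Call a function *controlled* if its $L^2(b)$ norm has such a bound.

If $w$ is smooth, real and tangent to $\partial\Omega$, then $\operatorname{div}_bw=\operatorname{div}w+\alpha\,w\cdot\nabla G/G$ is smooth. Integration by parts gives

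$$
\int b(\operatorname{div}_bw)^2=\int b\,\partial_iw_j\,\partial_jw_i+\alpha\int b\Big(\frac{w\cdot\nabla G}G\Big)^2-\int c\,\nabla^2G[w,w].
$$

We have $\partial_iw_j\partial_jw_i=|\nabla w|^2-\frac12|\operatorname{curl}w|^2$. Absorbing the last integral by (2.2), we obtain

$$
\|w\|_1\le C\big(\|\operatorname{div}_bw\|_0+\|\operatorname{curl}w\|_0+\|w\|_0\big).
\tag{7.1}
$$

The field $U$ is tangent to $\partial\Omega$ because $\mathsf DU=0$. For smooth tangent fields $Z_1,\dots,Z_k$, apply (7.1) to the tangent field $w=[Z_1,[\dots,[Z_k,U]]]$. The identity

$$
\operatorname{div}_b[Z,v]=Z\cdot\nabla\operatorname{div}_bv-v\cdot\nabla\operatorname{div}_bZ
$$

shows that $\operatorname{div}_bw$ involves at most $k-1$ derivatives of $U$. So does $w-Z_1\cdots Z_kU$. Hence $\nabla Z_1\cdots Z_kU$ is controlled. This covers all interior derivatives of order $k+1$. In the collar of Lemma 2.1, it covers those containing at most one $\partial_y$.

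Write $U=U^y\partial_y+U^i\partial_{z_i}$ in a boundary chart. Suppose that the derivatives of order $k+1$ with at most $j$ factors $\partial_y$ are controlled, where $1\le j\le k$.

The curl expresses $\partial_yU^i$ in terms of $\operatorname{curl}U$, $\partial_zU$ and $U$. So $\partial_y^{j+1}\partial_z^{k-j}U^i$ is controlled.

The constraint reads $\partial_y(y^\alpha JU^y)=y^\alpha f$ with $f=-\partial_{z_i}(JU^i)$. Thus

$$
\partial_y(JU^y)(y)=f(y)-\alpha\int_0^1t^\alpha f(ty)\,dt .
$$

Apply $\partial_y^j\partial_z^{k-j}$. The dilation $f\mapsto f(t\,\cdot)$ has norm at most $t^{-(\alpha+1)/2}$ on $L^2(y^\alpha dy)$, and $t^{\alpha+j-(\alpha+1)/2}$ is integrable on $(0,1)$. By Minkowski's inequality, $\partial_y^{j+1}\partial_z^{k-j}U^y$ is controlled. Induction on $j$ finishes the proof. ∎

We now construct $U$ by iteration. Let $(\mathcal L_Uv)_i=U_j\partial_jv_i+v_j\partial_iU_j$ be the Lie derivative of one-forms, and put $U^0=\mathbb Pu^{\rm in}$.

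Suppose $U^n$ is smooth on $[0,1]\times\overline\Omega$ with $\mathsf DU^n=0$. Its flow preserves $\overline\Omega$, so the problem $\partial_tv+\mathcal L_{U^n}v=0$, $v(0)=U^0$, has a smooth solution. Set $U^{n+1}=\mathbb Pv$, which is smooth by Section 2.

Since $\mathcal L_U$ maps gradients to gradients,

$$
\partial_tU^{n+1}+\mathbb P\mathcal L_{U^n}U^{n+1}=0 .
\tag{7.2}
$$

Also, $\varpi=\operatorname{curl}U^{n+1}=\operatorname{curl}v$ satisfies a transport equation with velocity $U^n$ and a source bilinear in $\nabla U^n$ and $\varpi$.

The operator $U^n\cdot\nabla$ is skew in $L^2(b)$. Differentiating the equation for $\varpi$ up to $k$ times leaves products $\nabla^{a+1}U^n\,\nabla^{a'}\varpi$ with $a+a'\le k$. For $k\ge k_1=2k_0+2$, estimate the factor with the smaller of $a,a'$ in $L^\infty$. With Lemma 7.1 and the $L^2(b)$ estimate for (7.2), this gives

$$
\frac d{dt}\mathcal N_k(U^{n+1})\le C_k\big(\mathcal N_{k-1}(U^n)\,\mathcal N_k(U^{n+1})+\mathcal N_k(U^n)\,\mathcal N_{k-1}(U^{n+1})\big).
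$$

For $k=k_1$ this yields a bound, uniform in $n$, on some interval $[0,T]$. For $k>k_1$ the inequality is linear in the $\mathcal N_k$. By induction on $k$, all these norms are bounded on the same interval, uniformly in $n$.

Since $(\mathcal L_Uv)_i=U_j(\partial_jv_i-\partial_iv_j)+\partial_i(U\cdot v)$, we have $\|\mathbb P\mathcal L_Uv\|_0\le C\|U\|_0\|\nabla v\|_{L^\infty}$. Subtracting consecutive equations (7.2) therefore gives

$$
\frac d{dt}\|U^{n+1}-U^n\|_0\le C\big(\|U^{n+1}-U^n\|_0+\|U^n-U^{n-1}\|_0\big).
$$

The differences vanish at $t=0$, so they are summable. By the uniform bounds, $U^n$ converges in $C([0,T];C^k(\overline\Omega))$ for every $k$. The limit satisfies $\mathsf DU=0$ and $\partial_tU+\mathbb P(U\cdot\nabla U)=0$. This equation also gives smoothness in time. ∎

## 8. Generic non-resonance: proof of Theorem 2

Replacing $G$ by $e^gG$ leaves $\Omega$ and $X$ unchanged. It replaces $b$ and $c$ by $e^{\alpha g}b$ and $e^{(\alpha-1)g}c$. By the min–max principle, each $\omega_j$ is continuous in $g$. By Baire's theorem, it suffices to show that each closed set $\{g:\omega_j+\omega_k=\omega_l\}$ has empty interior.

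Suppose that such a relation holds on a nonempty open set. Choose a point of this set at which the sum of the three multiplicities is minimal. Multiplicities are upper semicontinuous, so all three are constant near this point. Rename the corresponding potential $G$.

*Step 1: variations of one eigenvalue.* Let $\mu$ be one of the three eigenvalues and $\mathsf E$ its eigenspace. Let $\psi\in\mathsf E$ be real, with $|\psi|_c=1$.

Along the analytic family $e^{tg}G$ the eigenvalue does not split for small $t$. The Riesz projection then shows that $\mu(t)$ and its eigenspace are analytic in $t$. Let $\psi_t$ be the eigenfunction whose $L^2(c)$-projection onto $\mathsf E$ is $\psi$. Define

$$
\mathfrak q_t(f,\phi)=\int e^{\alpha tg}b\,\nabla f\cdot\nabla\phi-\mu\,e^{(\alpha-1)tg}c\,f\phi .
$$

Then $\mathfrak q_t(\psi_t,\phi)=(\mu(t)-\mu)\int e^{(\alpha-1)tg}c\,\psi_t\phi$. Primes denote derivatives at $t=0$. We have $\psi'\perp\mathsf E$, and differentiation gives

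$$
\mathfrak q_0(\psi',\phi)+\mathfrak q'(\psi,\phi)=\mu'\int c\,\psi\phi,
\tag{8.1}
$$

$$
\mu'=\int g\big(\alpha b|\nabla\psi|^2-(\alpha-1)\mu c\psi^2\big),
\tag{8.2}
$$

$$
\mu''=\mathfrak q''(\psi,\psi)+2\mathfrak q'(\psi,\psi')-2(\alpha-1)\mu'\int g\,c\,\psi^2 .
\tag{8.3}
$$

*Step 2: oscillating perturbations.* Take $g=\chi\cos(Ne\cdot x)$, with $\chi\in C_c^\infty(\Omega)$ and $|e|=1$, and let $N\to\infty$. By (8.2), $\mu'\to0$. Put

$$
\zeta=-\frac\alpha N\,\chi\sin(Ne\cdot x)\,e\cdot\nabla\psi,\qquad Y=\alpha b\chi\big(\nabla\psi-(e\cdot\nabla\psi)e\big).
$$

Then

$$
\mathfrak q_0(\zeta,\phi)+\mathfrak q'(\psi,\phi)=\int\cos(Ne\cdot x)\big(Y\cdot\nabla\phi-(\alpha-1)\mu\chi c\psi\phi\big)+O(N^{-1}\|\phi\|_X).
$$

Since $Y\cdot e=0$, we can move the derivative from $\phi$ to $Y$ without differentiating the cosine. A further integration by parts in the direction $e$ shows that the whole right side is $O(N^{-1}\|\phi\|_X)$.

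By (8.1), $\mathfrak q_0(\psi'-\zeta,\cdot)\to0$ in $X^*$. The component of $\psi'-\zeta$ in $\mathsf E$ tends to zero, and $\mathfrak q_0$ is invertible on the complement of $\mathsf E$. Hence $\psi'-\zeta\to0$ in $X$. The forms $\mathfrak q'$ are bounded uniformly in $N$, so (8.3) gives

$$
\mu''\longrightarrow\frac12\int\chi^2\Big(\alpha^2b|\nabla\psi|^2-(\alpha-1)^2\mu c\psi^2-2\alpha^2b\,(e\cdot\nabla\psi)^2\Big).
\tag{8.4}
$$

*Step 3: pointwise identities.* Let $(\lambda_1,\lambda_2,\lambda_3)=(\omega_j,\omega_k,-\omega_l)$, and let $\psi_1,\psi_2,\psi_3$ be corresponding real normalized eigenfunctions. Put

$$
\mathsf M=\sum_{i=1}^3\frac{\nabla\psi_i\otimes\nabla\psi_i}{\lambda_i},\qquad \mathsf z=\sum_{i=1}^3\lambda_i\psi_i^2 .
$$

The first and second variations of $\lambda_1+\lambda_2+\lambda_3$ vanish for every $g$. With $\mu_i=\lambda_i^2$, we have

$$
\lambda_i'=\frac{\mu_i'}{2\lambda_i},\qquad \lambda_i''=\frac{\mu_i''}{2\lambda_i}-\frac{(\mu_i')^2}{4\lambda_i^3}.
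$$

Since $g$ in (8.2) and $\chi$ in (8.4) are arbitrary, the following hold in $\Omega$ for every unit vector $e$:

$$
\alpha b\operatorname{tr}\mathsf M=(\alpha-1)c\,\mathsf z,\qquad
\alpha^2b\operatorname{tr}\mathsf M-(\alpha-1)^2c\,\mathsf z=2\alpha^2b\;\mathsf Me\cdot e .
\tag{8.5}
$$

Eliminating $\mathsf z$ gives $\mathsf M=\vartheta I$, where $\vartheta=\operatorname{tr}\mathsf M/(2\alpha)$. We claim that $\vartheta=0$.

- If $d\ge3$, a unit vector orthogonal to $\nabla\psi_3$ gives $\vartheta\ge0$. One orthogonal to both $\nabla\psi_1$ and $\nabla\psi_2$ gives $\vartheta\le0$.
- If $d=2$ and $\alpha\ne1$, taking the trace gives $\vartheta=\vartheta/\alpha$.
- If $d=2$ and $\alpha=1$, the first identity in (8.5) gives $\operatorname{tr}\mathsf M=0$.

Thus $\mathsf M=0$.

*Step 4: contradiction.* Apply (3.2) to the modes $(\psi_n,i\nabla\psi_n/\lambda_n)$ for $n=1,2,3$, multiply by $\lambda_n$, and sum. This gives

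$$
\operatorname{div}(b\mathsf M)=\tfrac12b\nabla\operatorname{tr}\mathsf M-\tfrac12c\nabla\mathsf z .
$$

So $\mathsf z$ is constant. Since $\int c\,\mathsf z=\lambda_1+\lambda_2+\lambda_3=0$, we have $\mathsf z=0$.

The function $v=\sum_i\psi_i^2/\lambda_i$ satisfies $Lv=2\mathsf z-2\kappa G\operatorname{tr}\mathsf M=0$, so it is constant. This constant is positive, because

$$
\int c\,v=\frac1{\omega_j}+\frac1{\omega_k}-\frac1{\omega_j+\omega_k}>0 .
$$

However, $\int c\,\psi_3=0$, so $\psi_3$ vanishes at some point of the connected set $\Omega$. At that point $\mathsf z=0$ forces $\psi_1=\psi_2=0$, and hence $v=0$. This contradiction proves Theorem 2. ∎
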